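# A Short Proof of the Amini–Marvasti Bound for Bipolar Compressed Sensing Matrices

Claude

*Autonomous unpublished manuscript*

*Abstract*—Amini and Marvasti used BCH codes to construct $m\times n$ bipolar matrices that have the RIP of order $k$, are closed under circular shifts of a column, and satisfy $m\le\mathcal O\big(k(\log_2 n)^{\frac{\log_2 k}{\ln\log_2 k}}\big)$. In this paper we give a short, self-contained proof of their theorem. We describe the columns as low-degree polynomials that take only the values $0$ and $1$. Counting roots then bounds the coherence, and a single induction bounds the number of columns. The argument applies to the original matrices at every length $2^l-1$. It gives the size bound with constant $1$ for all $k\ge3$, and it lowers the coherence bound by a factor of up to two.

## I. INTRODUCTION

Compressed sensing aims to recover a $k$-sparse vector $\mathbf x_{n\times1}$ from $m\ll n$ measurements $\mathbf A_{m\times n}\mathbf x$. The usual requirement on $\mathbf A$ is the Restricted Isometry Property (RIP) [1]. It holds with order $k$ and constant $\delta_k<1$ if every $k$-sparse $\mathbf x$ satisfies

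$$\big|\,\|\mathbf A\mathbf x\|_2^2-\|\mathbf x\|_2^2\,\big|\le\delta_k\|\mathbf x\|_2^2 .$$

Most deterministic designs obtain the RIP from the *coherence*, the largest absolute inner product of two distinct columns. If the columns have unit norm and the coherence is at most $\mu$, then expanding the square and applying the Cauchy–Schwarz inequality gives

$$\big|\,\|\mathbf A\mathbf x\|_2^2-\|\mathbf x\|_2^2\,\big|\le\mu\big(\|\mathbf x\|_1^2-\|\mathbf x\|_2^2\big)\le(k-1)\mu\|\mathbf x\|_2^2 .\tag{1}$$

DeVore [2] built binary matrices in this way, bounding the coherence by counting roots of polynomials. Amini and Marvasti [3] built bipolar ($\pm1$) matrices from BCH codes, and their design was extended to $p$-ary codes in [4]. For $l>j\ge1$, the main theorem of [3] provides a matrix with $m=2^l-1$ rows and the RIP of every order $k\le2^j+1$. Its columns are closed under circular shifts, and $\log_2n$ is at least of the order of $2^{(l-j)(\ln j)/j}$ [3, eq. (53)]. This yields the bound quoted in the abstract [3, eq. (54)].

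Other bipolar families need fewer rows. The elementary small-bias sets of [5] give $m=\mathcal O(k^2\log^2n)$ through the reduction surveyed in [6], but that argument does not provide the circular structure. Dual BCH codes and their relatives [7], [8] rely on the Weil–Carlitz–Uchiyama bound. Neither route concerns the matrices of [3], which are our subject.

The proof in [3] starts with a theorem on codes closed under complementation and a rule for choosing from complementary pairs. It designs a parity check polynomial, invokes the BCH bound, and identifies the dimension with a number of circular binary words. Two appendices then estimate that number. They use a $\mathcal Z$-transform, a root of a characteristic polynomial, and a calculus lemma that rests on solving an equation of degree seven numerically. Our contributions are the following:

1) We prove the theorem from elementary properties of finite fields, using no theorem of coding theory. With the columns defined by a degree condition, the coherence and the circular structure are immediate, and the exact dimension is not needed. The two displays (6) and (7) replace both appendices.

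2) We obtain explicit inequalities in place of asymptotic ones, and the guaranteed RIP order rises from $2^j+1$ to $2^{j+1}-1$.

Several ingredients are borrowed. The polynomial description of BCH codes is due to Mattson and Solomon [9]. The use of complements, the spaced words, their recurrence and the exponent $0.7$ in (6) all appear in [3]. Computing BCH dimensions by counting words goes back to Mann [10] and Berlekamp [11]. Zheng [12] has recently used subfield-valued polynomials and similar words to find the exact parameters of closely related codes.

Section II contains the whole proof. Section III checks that our matrices are those of [3] and lists their columns. Section IV discusses reconstruction, and Section V concludes.

## II. BIPOLAR MATRICES VIA BINARY-VALUED POLYNOMIALS

Fix integers $l>j\ge1$, let $\alpha$ be a primitive element of $\mathbb F=GF(2^l)$, and put

$$m=2^l-1,\qquad\mu=\frac1{2^{j+1}-1}.$$

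Consider the set of polynomials

$$\mathcal F=\Big\{f\in\mathbb F[x]\ :\ f(0)=0,\ \ f(\mathbb F)\subseteq\{0,1\},\ \ \deg f\le(1+\mu)\frac m2\Big\},\tag{2}$$

which includes $f=0$, and let $n=|\mathcal F|$. For each $f\in\mathcal F$, take the binary vector $\big(f(\alpha^{-t})\big)_{t=0}^{m-1}$, change its zeros to $-1$, and divide by $\sqrt m$. The resulting unit vectors $\mathbf a_f$ are the columns of $\mathbf A_{m\times n}$.

***Theorem 1:*** The matrix $\mathbf A$ has the following properties.

1) Its coherence is at most $\mu$. Hence it has the RIP of every order $k<2^{j+1}$, and in particular of every order $k\le2^j+1$, with $\delta_k=(k-1)\mu$.

2) For every real $L\ge j$, we have $\log_2n\ge2^{(l-j)(\ln L)/L}$.

3) Its columns are the bipolar forms of the vectors of a binary BCH code, and they are closed under circular shifts.

Consequently, for any $k\ge3$ and any $l>j=\lfloor\log_2k\rfloor$, the matrix has the RIP of order $k$ and

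$$m<k\,(\log_2n)^{\frac{\log_2k}{\ln\log_2k}} .\tag{3}$$

**Proof.** *1) Coherence.* Let $f\ne g$ belong to $\mathcal F$. The polynomial $f+g$ is nonzero and vanishes at $0$, so it is not constant. The columns $\mathbf a_f$ and $\mathbf a_g$ agree only at roots of $f+g$, and they disagree only at roots of $f+g+1$. The numbers of agreements and disagreements are therefore both at most $(1+\mu)m/2$. As their sum is $m$, they differ by at most $\mu m$. Thus $|\langle\mathbf a_f,\mathbf a_g\rangle|\le\mu$, and (1) gives the RIP.

*2) Size.* Identify the integers $0,\dots,m$ with their $l$-bit expansions. Let $E$ be the set of nonzero words in which, reading circularly, every $1$ is followed by at least $j$ zeros. Put $s=j+1$. If $r\in E$ has $w$ ones, then they are at least $s$ places apart and $sw\le l$, so

$$r\le2^{l-1}\sum_{i=0}^{w-1}2^{-si}\le2^{l-1}\,\frac{1-2^{-l}}{1-2^{-s}}=(1+\mu)\frac m2 .\tag{4}$$

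Doubling modulo $m$ rotates a word, so it permutes $E$. Consider the polynomials

$$f(x)=\sum_{r\in E}c_rx^r,\qquad c_r\in\mathbb F,\quad c_{2r\bmod m}=c_r^2 .\tag{5}$$

They satisfy $f(x)^2=f(x)$ for all $x\in\mathbb F$, so by (4) they belong to $\mathcal F$. A rotation orbit has some length $d$ dividing $l$. Its coefficients are determined by any one of them, which is an arbitrary solution of $c^{2^d}=c$, that is, an arbitrary element of $GF(2^d)$. Hence (5) describes $2^{|E|}$ polynomials, and $\log_2n\ge|E|$.

To bound $|E|$, put $u=(\ln L)/L$ and $\rho=2^u$. The inequality $\ln y\le y/\mathrm e$ shows that $0\le u\le0.4$. On this interval $2^u\le1+0.8u$, by convexity and because $1.32^5>4$. Using $\rho^j\le\rho^L=L^{\ln2}\le L^{0.7}$, and then $\ln y\le y/\mathrm e$ with $y=L^{0.3}$, we get

$$\rho^j(\rho-1)\le0.8\,\frac{\ln L}{L^{0.3}}\le\frac{0.8}{0.3\,\mathrm e}<1 .\tag{6}$$

Let $T_b$ count the words of length $b$ that are concatenations of the blocks $0$ and $10^j$ (a one followed by $j$ zeros). We claim that $T_b\ge\rho^{b-j}$. For $0\le b\le j$ this holds because $T_b=1$. For $b>j$, removing the last block and using induction and (6) gives

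$$T_b=T_{b-1}+T_{b-j-1}\ge\rho^{b-j-1}\big(1+\rho^{-j}\big)\ge\rho^{b-j}.\tag{7}$$

The set $E$ contains the $T_l-1$ nonzero concatenations of length $l$. It also contains $0\cdots01$, which is not a concatenation. Hence $|E|\ge T_l\ge\rho^{l-j}$, as required.

*3) Structure.* Replacing $f(x)$ by $f(\alpha x)$ preserves $\mathcal F$ and shifts $\mathbf a_f$ circularly by one place. Next, by interpolation, each $\mathbf v\in\{0,1\}^m$ can be written as $v_t=f(\alpha^{-t})$ for a unique $f=\sum_{r=0}^{m-1}c_rx^r$. Put $v(z)=\sum_tv_tz^t$. Since $m=1$ in $\mathbb F$, summing geometric series gives

$$v(\alpha^r)=\sum_{i=0}^{m-1}c_i\sum_{t=0}^{m-1}\alpha^{(r-i)t}=c_r\qquad(0\le r<m).\tag{8}$$

Thus $f\in\mathcal F$ exactly when $v(\alpha^r)=0$ for all integers $r$ with $(1+\mu)m/2<r\le m$, where $r=m$ expresses $c_0=0$. Vanishing at consecutive powers of $\alpha$ is the definition of a BCH code.

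Finally, let $L=\log_2k>1$ and $j=\lfloor L\rfloor$. Then $2^j\le k<2^{j+1}$. Part 1 gives the RIP of order $k$, and part 2 gives $m<2^j\,2^{l-j}\le k(\log_2n)^{L/\ln L}$, which is (3). ∎

The restriction $k\ge3$ is needed only for the exponent in (3) to be defined. If a number $N\ge2$ of columns is prescribed, keep the same $L$ and $j$ and take $l=j+1+\lfloor\frac L{\ln L}\log_2\log_2N\rfloor$. Then $n\ge N$ and $m<2k(\log_2N)^{L/\ln L}$.

## III. MATRIX CONSTRUCTION

This section is not used in the proof of Theorem 1.

### A. Relation to the original design

Let $D=2^{l-1}+2^{l-j-1}$. The matrix of [3, Sec. III] with $2^l-1$ rows and spacing $j$ is formed from the even-weight binary vectors $\mathbf v$ such that $v(\alpha^r)=0$ for $D\le r<m$. The parameters called $\tilde m$ and $l$ there are our $l$ and $l-j-1$.

***Theorem 2:*** Up to the order of its columns, that matrix is $\mathbf A$. Moreover, (5) lists all of $\mathcal F$, so $n=2^{|E|}$.

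**Proof.** Since $\mu\le2^{-j}$, we have $(1+\mu)m/2<D$. By (8), every $f\in\mathcal F$ therefore gives such a vector; the weight is even because $v(1)=c_0=0$.

Conversely, let $\mathbf v$ be such a vector and let $f$ be its interpolating polynomial. By (8), $c_0=0$, and $c_{2r\bmod m}=c_r^2$ because $\mathbf v$ is binary. Suppose that $0<r<m$ and $r\notin E$. Some rotation $r'$ of $r$ starts with a $1$ and has another $1$ among the next $j$ bits. Then $r'\ge D$, so $c_{r'}=0$, and hence $c_r=0$. Thus $f$ has the form (5) and belongs to $\mathcal F$. ∎

The columns can therefore be generated as follows:

1) List $E$ and split it into rotation orbits.
2) For each orbit, of length $d$, choose one coefficient in $GF(2^d)$ and obtain the others by repeated squaring.
3) Evaluate (5) at $\alpha^{-t}$ for $0\le t<m$, change the zeros to $-1$, and normalize.

### B. Sharpness of the coherence bound

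The coherence bound in [3] is $(2^{l-j}-1)/(2^l-1)$. It equals $\mu$ at $l=j+1$ and increases to $2^{-j}$ as $l$ grows.

The value $\mu$ is attained whenever $s=j+1$ divides $l$. In that case $r=m/(2^s-1)$ belongs to $E$, and $x\mapsto x^r$ maps $\mathbb F^*$ onto $GF(2^s)^*$ with fibers of equal size. The polynomial $f=\sum_{i=0}^{s-1}x^{2^ir}$ lies in $\mathcal F$ and is the trace of $x^r$ from $GF(2^s)$ to $GF(2)$. On $GF(2^s)^*$ the trace equals $1$ at $2^j$ points and $0$ at $2^j-1$ points. Hence $\langle\mathbf a_f,\mathbf a_0\rangle=-\mu$.

As an example, let $l=6$ and $j=2$. Then $E$ consists of the six rotations of $100000$ and the three rotations of $100100$. The matrix is $63\times512$ and its coherence is exactly $1/7$. This explains the value observed numerically in [3, Sec. VI], for which the bound proved there is $15/63$.

## IV. RECONSTRUCTION FROM THE MEASUREMENTS

The reconstruction properties noted in [3] follow from parts 1 and 3 of Theorem 1. Tropp [13] proved that, for unit columns with coherence at most $\mu$, Orthogonal Matching Pursuit recovers every $k$-sparse vector from noiseless measurements if $(2k-1)\mu<1$. For $\mathbf A$, this covers all $k<2^j$.

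Each iteration of that method needs the inner products of a residual vector with all the columns. The columns split into classes of circular shifts. The inner products within one class form a circular correlation, which the FFT computes in $\mathcal O(m\log m)$ operations.

## V. CONCLUSION

We proved the Amini–Marvasti theorem by treating the columns as binary-valued polynomials of degree at most slightly more than $m/2$. A root count controls the coherence, and an induction on block words supplies enough columns. For the same matrices, this gives the size bound with constant $1$ and the coherence bound $1/(2^{j+1}-1)$, which is attained whenever $j+1$ divides $l$.
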